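\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\R{\mathbb R}
\def\p{\partial}
\def\C{\mathcal C}
\def\H{\mathcal H}
\def\V{\mathcal V}
\DeclareMathOperator{\supp}{supp}

\title[Measurable inclusions in an unknown background]{Inverse obstacle problem for the wave equation with a measurable inclusion and an unknown background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the wave equation $\p_t^2u-c^2\Delta_gu=0$ on a compact manifold of dimension $n\ge2$. The manifold, the smooth metric $g$ and the bounded measurable wave speed $c$ are all unknown. We prove that measurements on one boundary patch up to time $2T$ determine the part of the medium that can be reached within time $T$ through piecewise smooth layers. In particular, finite time data determine the exact outer shape of an arbitrary measurable inclusion, together with the anisotropic background around it. No simplicity, convexity or sign condition is needed. The proof uses hyperbolic unique continuation in only one of the two media being compared, and reduces the problem to a local elliptic one. For surfaces and Euclidean domains we solve the elliptic problem directly. In the remaining cases we apply a recent local theorem for the anisotropic Calder\'on problem.
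\end{abstract}
\maketitle

\section{Introduction and the statement of the results}

Let $M\subset\R^n$ be a compact domain with smooth boundary, and consider the equation
\[
\p_t^2u-c(x)^2\Delta u=0\quad\text{in }(0,\infty)\times M .
\]
Suppose that $c$ coincides with a smooth background speed outside an inclusion, and that neither the inclusion nor the background is known. What can be learned from boundary measurements of finite duration?

Oksanen \cite{O} studied this question for $n=2$, and on Riemannian surfaces, when the inclusion is smooth and faster than its surroundings. He showed that the travel time from each boundary point to the inclusion can be computed if the unknown background is simple. We show that the measurements determine the exact outer shape of the inclusion and the background around it. The dimension and the background geometry are arbitrary, and the data may be restricted to any open part of the boundary. The inclusion may have any shape, and the speed in it need only be measurable and bounded above and below.

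Let us describe the general setting. A {\em medium} consists of
\begin{itemize}
\item a smooth compact connected Riemannian manifold $(M,g)$ with boundary, of dimension $n\ge2$;
\item a measurable function $c>0$ with $c,1/c\in L^\infty(M)$;
\item a nonempty open set $\Gamma\subset\p M$ with a fixed smooth positive measure $dS$;
\item a possibly empty union $\p_DM$ of boundary components not meeting $\Gamma$.
\end{itemize}
For $f\in C_0^\infty((0,2T)\times\Gamma)$ let $u^f$ solve
\begin{equation}\label{wave}
\begin{aligned}
&\p_t^2u-c^2\Delta_gu=0\ \text{ in }(0,\infty)\times M,\qquad u|_{t=0}=\p_tu|_{t=0}=0,\\
&u=0\ \text{ on }\p_DM,\qquad \p_\nu u\,dS_g=f\,dS\ \text{ on }\p M\setminus\p_DM .
\end{aligned}
\end{equation}
The data are given by the local Neumann-to-Dirichlet operator
\[
\Lambda_{2T}f=u^f|_{(0,2T)\times\Gamma}.
\]
For $n=2$, the operator $c^2\Delta_g$ is the Laplace--Beltrami operator of $c^{-2}g$, so \eqref{wave} contains the model of \cite{O}. Boundary components away from $\Gamma$ represent unknown sound-soft or sound-hard obstacles.

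Since the background is unknown, an inclusion can be told apart from it only by its singularities. We therefore let $\Sigma$ be the singular support of $c$. Thus $M\setminus\Sigma$ is the largest relatively open set in which $c$ agrees almost everywhere with a smooth function. The next definition allows the background to have interfaces of its own.

\begin{definition}
A point of $M^{int}$ is {\em regular} if it has a neighborhood that is split by a smooth hypersurface into two parts, in each of which $c$ agrees almost everywhere with a function smooth in the whole neighborhood.

A piecewise smooth path $\gamma$ is {\em admissible} if it meets $\Sigma$ at only finitely many parameter values and consists of regular points, apart from a possible initial point on $\Gamma$. Its {\em travel time} is $\int|\dot\gamma|_g/c$. We write $\Omega(X,T)$ for the set of interior end points of admissible paths that start in $X$ and have travel time less than $T$.
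\end{definition}

Every point of $M^{int}\setminus\Sigma$ is regular. Near a regular point, any two points are joined by an admissible path whose travel time is at most a constant times their distance. In particular, $\Omega(X,T)$ is open.

We compare two media of the same dimension that share $(\Gamma,dS)$, and we distinguish them by the indices $1$ and $2$. A diffeomorphism $\Phi$ between open subsets of $M_1^{int}$ and $M_2^{int}$ is an {\em equivalence} if, almost everywhere,
\[
\Phi^*g_2=g_1,\quad c_2\circ\Phi=c_1\quad(n\ge3),
\qquad\quad
\Phi^*(c_2^{-2}g_2)=c_1^{-2}g_1\quad(n=2).
\]
An equivalence preserves the measure $m=c^{-2}dV_g$, harmonic functions, singular supports, regular points and travel times. Its differential is uniformly bounded and has uniformly bounded inverse.

\begin{theorem}\label{main}
Let $c_1$ and $c_2$ be smooth near $\Gamma$, and let $T>0$. If $\Lambda^1_{2T}=\Lambda^2_{2T}$, then there is an equivalence
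\[
\Phi:\Omega_1(\Gamma,T)\to\Omega_2(\Gamma,T)
\]
that extends smoothly to $\Gamma$ as the identity.
\end{theorem}

\begin{theorem}\label{fixed}
Let $(M_1,g_1)=(M_2,g_2)$ and let $c_1$ be smooth near $\Gamma$. If $\Lambda^1_{2T}=\Lambda^2_{2T}$, then $c_2=c_1$ almost everywhere in $\Omega_1(\Gamma,T)$.
\end{theorem}

The time $2T$ is optimal. Indeed, for a smooth medium, changes of $c$ at travel time greater than $T$ from $\Gamma$ do not affect $\Lambda_{2T}$.

Define the {\em exterior} $E$ of the inclusion as the union of those components of $M^{int}\setminus\Sigma$ whose closures meet $\Gamma$. Since $\Phi$ and $\Phi^{-1}$ preserve singular supports, we obtain the following answer to the question above.

\begin{corollary}\label{shape}
In Theorem \ref{main}, suppose that $E_j\subset\Omega_j(\Gamma,T)$ for $j=1,2$. Then $\Phi(E_1)=E_2$. If both media occupy the same Euclidean domain, then $E_1=E_2$ and $c_1=c_2$ there.
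\end{corollary}

Theorem \ref{fixed} puts no regularity assumption on $c_2$. It therefore gives a continuity statement that needs no a priori bounds on derivatives.

\begin{corollary}\label{stab}
Fix $(M,g)$, $\Gamma$ and $\p_DM$, and let $c$ be smooth near $\Gamma$. Let $c_k$ be measurable with $L^{-1}\le c_k\le L$. If $\Lambda^{c_k}_{2T}f\to\Lambda^c_{2T}f$ in distributions for every $f$, then $c_k^{-2}\to c^{-2}$ in the weak-$*$ topology of $L^\infty(\Omega(\Gamma,T))$.
\end{corollary}

These are uniqueness and continuity results, and we give no reconstruction algorithm. We also do not prove that finite time data determine $c$ inside a region where both speeds are merely measurable. For that case we have only the following estimate.

\begin{proposition}\label{rough}
Let $M\subset\R^n$ carry the Euclidean metric, let $\Gamma=\p M$, and let $L^{-1}\le c_j\le L$. If $\Lambda^1_{2T}=\Lambda^2_{2T}$, then
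\[
\|1_M(c_1^{-2}-c_2^{-2})\|_{H^{-1}(\R^n)}\le C(M,L)\,T^{-4}.
\]
\end{proposition}

Let us explain the proof of Theorem \ref{main}. The boundary control method rests on Tataru's unique continuation theorem \cite{T}, applied in both media. That theorem is not available for measurable $c$. If the two inclusions differ, we have to compare a smooth part of one medium with a rough part of the other, and so the usual argument stops.

We use unique continuation only in the first medium. This gives an isometry from $L^2(\Omega_1)$ into $L^2(M_2)$ that intertwines the two wave propagators. We do not know its range, but its adjoint still takes local solutions in the rough medium to local solutions in the regular one. Applying the adjoint to a Green function identifies the metrics, and applying it to an iterated Green function identifies the speeds. For $n\ge3$ and non-flat metrics these two identifications use a local theorem of C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU}, stated as Theorem \ref{cfku} below. The case $n=2$, and Theorem \ref{fixed} with its consequences for Euclidean domains, do not depend on \cite{CFKU}.

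For smooth media, uniqueness is due to Belishev \cite{B} and to Belishev and Kurylev \cite{BK}; see \cite{KKL} for local data and optimal time. Kirpichnikova and Kurylev \cite{KK} treated Riemannian polyhedra, and Caday, de Hoop, Katsnelson and Uhlmann \cite{CHKU} treated piecewise smooth speeds. Honda and Lu \cite{HL} recently reached Lipschitz metrics under a synthetic Ricci curvature bound. In each of these works both media belong to a class in which hyperbolic unique continuation holds. For a known rough background, Ikehata \cite{I} obtained bounds for the distance to an inclusion of definite sign by the enclosure method.

If the data are known for all times, then the Laplace transform gives fixed frequency data and elliptic methods apply. The smooth anisotropic Calder\'on problem was recently solved in \cite{OAI}, and \cite{CFKU} also treats bounded potentials. Finite time data give the Laplace transform only approximately, so these results do not apply directly to our problem.

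Harmonic functions have long been used in the boundary control method for smooth speeds; see for example \cite{PBK,LO}. In Lemma \ref{flat}, the use of the Kelvin transform comes from \cite{DKSU}, and a similar Phragm\'en--Lindel\"of argument appears in \cite[Section 2.3]{FK}.

\section{Inclusion detection from a transplantation}\label{local}

We write $\rho=c^{-2}$. Let $A=-c^2\Delta_g$ be the self-adjoint operator in $L^2(M,m)$ with the homogeneous boundary conditions of \eqref{wave}, and put $\C(t)=\cos(t\sqrt A)$. Balls $B_j(x,r)$ and distances $d_j$ refer to $g_j$. Functions are real valued unless complex ones are explicitly introduced.

Fix an even $\vartheta\in C_0^\infty(-1,1)$ with integral one, and define
\[
J_\epsilon=\int\vartheta(s)\,\C(\epsilon s)\,ds,\qquad0<\epsilon\le1 .
\]
The properties of $J_\epsilon$ that we need are proved in Lemma \ref{moll}.

\begin{definition}
Let $\Omega\subset M_1^{int}$ be an open set of regular points. A {\em transplantation} on $\Omega$ is a linear isometry $W:L^2(\Omega,m_1)\to L^2(M_2,m_2)$ with the following property. For each compact $K\subset\Omega$ there is $\delta>0$ such that
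\begin{equation}\label{inter}
W\C_1(t)f=\C_2(t)Wf,\qquad f\in L^2(K),\ |t|<\delta .
\end{equation}
It is {\em geometric} on an open set $O\subset\Omega$ if there is an equivalence $\Phi$ defined on $O$ such that $Wf=f\circ\Phi^{-1}$, extended by zero, for all $f\in L^2(O)$.
\end{definition}

The left side of \eqref{inter} is defined for small $\delta$ by finite speed of propagation. Clearly $WJ_{1,\epsilon}f=J_{2,\epsilon}Wf$ for $\epsilon<\delta$. Letting $t\to0$ in $2t^{-2}(1-\C_j(t))$ and using the spectral theorem, we also get
\begin{equation}\label{interA}
Wf\in D(A_2),\qquad A_2Wf=WA_1f,\qquad f\in C_0^\infty(\Omega).
\end{equation}
If $W$ is geometric on $O$, then pairing $Wf$ with $W\phi$ for $\phi\in L^2(O)$ shows that
\begin{equation}\label{restr}
(Wf)\circ\Phi=f\quad\text{on }O,\qquad f\in L^2(\Omega).
\end{equation}

The aim of this section is the following local result.

\begin{theorem}\label{step}
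Let $W$ be a transplantation on $\Omega$ that is geometric on a small convex geodesic ball $B$ with $\overline B\subset\Omega$. Then $W$ is geometric near each point $z_0\in\p B$.
\end{theorem}

We keep these hypotheses throughout the section. The equivalence $\Phi$ is Lipschitz on $B$, so it has a limit $x_0\in M_2$ at $z_0$. Nothing is assumed about $c_2$ near $x_0$ beyond its upper and lower bounds.

\begin{lemma}\label{interior}
The point $x_0$ lies in $M_2^{int}$.
\end{lemma}

\begin{proof}
Let $h\in C_0^\infty(\Omega)$ be harmonic near $z_0$. Since harmonic coordinates exist, $h(z_0)$ and $dh(z_0)$ may be prescribed freely. For small $\epsilon$ put
\[
v=J_{2,\epsilon}Wh=WJ_{1,\epsilon}h .
\]
By Lemma \ref{moll}, $v$ belongs to $C^1(M_2)$ and satisfies the homogeneous boundary conditions. By \eqref{restr} and the same lemma, $v\circ\Phi=h$ in $B$ near $z_0$.

If $x_0\in\p_DM_2$, this gives $h(z_0)=0$ for all $h$, which is false. Suppose that $x_0$ lies on the Neumann boundary. Choose $z_k\to z_0$ in $B$ such that $d\Phi(z_k)$ converges to an invertible linear map $P$. Then $dh(z_0)=dv(x_0)\circ P$ annihilates $P^{-1}\nu$ for all $h$, which is also false.
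\end{proof}

\begin{lemma}\label{support}
There are $C,r_0>0$ with the following property. If $z\in B\cap B_1(z_0,r_0)$, $r<r_0$ and $f\in L^2(B_1(z,r))$, then $Wf$ is supported in $B_2(\Phi(z),Cr)$.
\end{lemma}

\begin{proof}
Let $\omega=B\cap B_1(z,r)$. As $z_0$ is regular, we have $B_1(z,r)\subset\Omega_1(\omega,C'r)$ with a uniform constant $C'$. By Lemma \ref{control}, $f$ is a limit of linear combinations of the functions $\C_1(t)\phi$, where $|t|<C'r$ and $\phi\in L^2(\omega)$. For small $r_0$,
\[
W\C_1(t)\phi=\C_2(t)(\phi\circ\Phi^{-1}).
\]
The claim follows from finite speed of propagation in the second medium and the Lipschitz bound for $\Phi$.
\end{proof}

Choose harmonic coordinates $X$ near $x_0$ with $X(x_0)=0$. We take them isothermal if $n=2$, and Cartesian if $g_2$ is flat. Let $D\subset M_2^{int}$ be a small closed coordinate ball centered at $x_0$. By Lemma \ref{support} there is a small ball $V=B_1(z_0,r)$ such that all functions in $WL^2(V)$ are supported in a fixed compact subset of $D^{int}$.

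Define the local adjoint $S:L^2(D)\to L^2(V)$ by
\[
\int_V(Sw)f\,dm_1=\int_Dw\,Wf\,dm_2,\qquad f\in L^2(V).
\]

\begin{lemma}\label{S}
Let $w\in L^2(D)$.
\begin{itemize}
\item[(i)] We have $Sw=w\circ\Phi$ in $V\cap B$.
\item[(ii)] If $w$ vanishes outside $\Phi(V\cap B)$, then $Sw$ vanishes outside $V\cap B$.
\item[(iii)] If $w\in H^2(D)$, then $\Delta_{g_1}Sw=\rho_1S(\rho_2^{-1}\Delta_{g_2}w)$ in $V$.
\end{itemize}
\end{lemma}

\begin{proof}
Claim (i) holds because $W$ is geometric on $B$. In (ii) we have $w=W(w\circ\Phi)$, and $W$ is an isometry. For (iii) let $f\in C_0^\infty(V)$. By \eqref{interA}, $Wf$ is an $H^2$ function supported in $D^{int}$, and
\[
\int_V(Sw)A_1f\,dm_1=\int_Dw\,A_2Wf\,dm_2=-\int_D(\rho_2^{-1}\Delta_{g_2}w)\,Wf\,dm_2 .
\]
This is the distributional form of (iii).
\end{proof}

In particular, $Y=SX$ is harmonic in $V$ and equals $X\circ\Phi$ in $V\cap B$. Since $d\Phi$ has bounded inverse, $dY(z_0)$ is invertible. From now on we use $Y$ and $X$ to identify neighborhoods of $z_0$ and $x_0$ with one small ball $U\subset\R^n$ centered at the origin.

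The part $U^-\subset U$ that corresponds to $B$ is one side of a smooth hypersurface through the origin, and $\Phi$ is the identity on $U^-$. Both metrics are smooth in $U$, and the coordinates are harmonic for both.

In two cases this already identifies the metrics.
\begin{itemize}
\item If both metrics are flat and $n\ge3$, then $Y$ is Cartesian in $V\cap B$, and hence in $V$ by analyticity.
\item If $n=2$, then $Y^1+iY^2$ is holomorphic in $V\cap B$ for one of the orientations of $V$. Being harmonic, it is holomorphic in $V$. Both metrics are thus conformal to the Euclidean one, and we absorb the conformal factors into $\rho_1$ and $\rho_2$.
\end{itemize}
In both cases $g_1=g_2$ is the Euclidean metric in $U$, and the next lemma identifies the speeds.

\begin{lemma}\label{flat}
If $g_1=g_2$ is the Euclidean metric in $U$, then $q=\rho_2-\rho_1$ vanishes near the origin.
\end{lemma}

\begin{proof}
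Take a Euclidean ball $B'\subset U^-$ whose boundary contains the origin. By Lemma \ref{support} we may choose it so small that the concentric ball $5B'$, and the supports of all functions in $WL^2(5B')$, lie in a compact subset of $U$. After a translation and a dilation, $B'$ is the unit ball. It suffices to show that $q=0$ for $|x|<3/2$.

Let $Z=\{|x|\ge1\}$ and let $f\in C_0^\infty(5B')$ be complex valued. The function $v=Wf-f$ belongs to $H^2$, has compact support in $U$, and vanishes in $B'$ by \eqref{restr}. Put $e=1_ZA_1f$. Since $W$ is the identity on $L^2(B')$ and $q=0$ in $B'$, equation \eqref{interA} gives
\[
-\Delta v=\rho_2WA_1f-\rho_1A_1f=\rho_2We-\rho_1e .
\]
Hence $\|v\|_{L^2}\le C\|\Delta v\|_{L^2}\le C\|\Delta f\|_{L^2(Z)}$. As $W$ is an isometry, we have $\int\rho_2|f+v|^2=\int\rho_1|f|^2$. Expanding the square, we obtain
\begin{equation}\label{key}
\Big|\int q|f|^2dx\Big|\le C\|\Delta f\|_{L^2(Z)}\big(\|f\|_{L^2(Z)}+\|\Delta f\|_{L^2(Z)}\big).
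\end{equation}

Let $\chi\in C_0^\infty(\{1/2<|x|<5\})$ equal one near $\{1\le|x|\le4\}$. For orthonormal $\theta,\eta\in\R^n$ and $\tau\ge1$, take
\[
f(x)=\chi(x)|x|^{2-n}\exp\big(\tau(\theta+i\eta)\cdot x/|x|^2\big).
\]
Apart from the cutoff, this is the Kelvin transform of a harmonic exponential. Thus $|f|\le Ce^\tau$ and $|\Delta f|\le C\tau e^{\tau/4}$ in $Z$. Put $Q(y)=|y|^{-4}(q\chi^2)(y/|y|^2)$, which is bounded and supported in $\{1/5\le|y|\le1\}$. By \eqref{key},
\begin{equation}\label{lap}
\int Q(y)e^{2\tau\theta\cdot y}\,dy=O(\tau^2e^{5\tau/4})=O(e^{4\tau/3}).
\end{equation}

Let $p(s)$ be the integral of $Q$ over the hyperplane $\theta\cdot y=s$, and set
\[
\ell(\zeta)=\int_{2/3}^1p(s)e^{\zeta(s-2/3)}\,ds .
\]
This is an entire function of exponential type, and it is bounded for $\operatorname{Re}\zeta\le0$. By \eqref{lap} it is also bounded on the positive real axis. The Phragm\'en--Lindel\"of principle in the two remaining quadrants shows that $\ell$ is bounded, hence constant. Letting $\zeta\to-\infty$ gives $\ell=0$.

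Thus $p(s)=0$ for almost every $s>2/3$, for each direction $\theta$. Helgason's support theorem for the Radon transform \cite[Ch.~I, Thm.~2.6]{H}, applied to mollifications of $Q$, yields $Q=0$ for $|y|>2/3$. This is the claim.
\end{proof}

For general metrics we need the following result.

\begin{theorem}[{\cite[Theorem 2.1 (i), (iii)]{CFKU}}]\label{cfku}
Let $U$ be a neighborhood of the origin in $\R^n$, $n\ge3$, and let $U^-\subset U$ be one side of a smooth hypersurface through the origin. Let $g$ be a smooth metric, and let $G$ be the Dirichlet Green kernel of $-\Delta_g$ on a larger compact manifold with boundary. Write $\mathcal X=\{(x,y)\in U^-\times U;\ x\ne y\}$.
\begin{itemize}
\item[(a)] Let $g'$ be a smooth metric equal to $g$ in $U^-$, and let the coordinates be harmonic for both metrics. Suppose that $F\in C^\infty(\mathcal X)$ equals $G$ when $y\in U^-$, that $\Delta_{g,x}F=\Delta_{g',y}F=0$, and that $|F|\le C|x-y|^{2-n}$ near $(0,0)$. Then $g'=g$ near the origin.
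\item[(b)] Let $q\in L^2(U)$ vanish in $U^-$. Suppose that $H\in L^2_{loc}(\mathcal X)$ vanishes when $y\in U^-$, and that $\Delta_{g,x}H=0$ and $-\Delta_{g,y}H=q(y)G(x,y)$. Then $q=0$ near the origin.
\end{itemize}
\end{theorem}

This is the case of \cite[Theorem 2.1]{CFKU} without lower order terms. In (a), the kernel of that theorem is $H=G-F$, and its solutions $U_j,V_j$ are the coordinate functions. In both parts, $H$ is extended by zero to $U\times U^-$.

We apply the theorem with the Dirichlet Green kernel $G$ of $(D,g_2)$, and we write $G\phi=\int G(\cdot,x)\phi(x)\,dV_{g_2}(x)$.

\begin{lemma}\label{metric}
If $n\ge3$, then $g_1=g_2$ near the origin.
\end{lemma}

\begin{proof}
Let $F(x,y)$ be the Schwartz kernel defined by
\[
S(G\phi)(y)=\int F(x,y)\phi(x)\,dV_{g_2}(x),\qquad\phi\in C_0^\infty(U^-),\ y\in U .
\]
For $\phi,\psi\in C_0^\infty(U^-)$, Lemma \ref{S} gives
\begin{equation}\label{SG}
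S(G\phi)=G\phi\ \text{ in }U^-,\qquad-\Delta_{g_1}S(G\phi)=\phi,\qquad S\big(G(-\Delta_{g_2}\psi)\big)=\psi .
\end{equation}
Thus $F=G$ for $y\in U^-$, and $\Delta_{g_1,y}F=\Delta_{g_2,x}F=0$ in $\mathcal X$. The sum of the two Laplacians is elliptic, so $F$ is smooth in $\mathcal X$.

It remains to bound $F$. Let $(x,y)\in\mathcal X$ be close to $(0,0)$, and put $r=d_1(x,y)$. Let $\phi\ge0$ have integral one and be supported in $U^-\cap B_1(x,r/2)$. Then $h=S(G\phi)$ is harmonic in $B_1(y,r/2)$. We extend $h$ by zero outside $V$ and set $\epsilon=r/(16\|c_1\|_\infty)$. By Lemma \ref{moll}, $J_{1,\epsilon}h=h$ in $B_1(y,r/4)$. For $f\in L^2(B_1(y,r/4))$ we therefore have
\[
\int hf\,dm_1=\int h\,J_{1,\epsilon}f\,dm_1=\int(G\phi)\,J_{2,\epsilon}Wf\,dm_2 .
\]
By Lemmas \ref{support} and \ref{moll}, the function $J_{2,\epsilon}Wf$ is supported in $B_2(x,Cr)$ and is bounded by $Cr^{-n/2}\|f\|_{L^2}$. The standard bound $0\le G(x',y')\le C|x'-y'|^{2-n}$ gives
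\[
\int_{B_2(x,Cr)}G\phi\,dm_2\le Cr^2 .
\]
Hence $\|h\|_{L^2(B_1(y,r/4))}\le Cr^{2-n/2}$. The interior estimate for harmonic functions then gives $|h(y)|\le Cr^{2-n}$.

Letting $\phi$ concentrate at $x$, we get $|F(x,y)|\le C|x-y|^{2-n}$. Theorem \ref{cfku}(a) now applies with $g=g_2$ and $g'=g_1$.
\end{proof}

We shrink $U$ so that $g_1=g_2=:g$ in $U$.

\begin{lemma}\label{speed}
If $n\ge3$, then $q=\rho_2-\rho_1$ vanishes near the origin.
\end{lemma}

\begin{proof}
Let $\phi\in C_0^\infty(U^-)$. By \eqref{SG}, the function $S(G\phi)-G\phi$ is harmonic in $U$ and zero in $U^-$. By elliptic unique continuation, $S(G\phi)=G\phi$ in $U$.

Put $k_\phi=G(\rho_2G\phi)\in H^2(D)$ and $H\phi=(k_\phi-Sk_\phi)|_U$. Lemma \ref{S} gives
\[
H\phi=0\ \text{ in }U^-,\qquad-\Delta_gH\phi=\rho_2G\phi-\rho_1S(G\phi)=q\,G\phi\ \text{ in }U .
\]
If $\phi=-\Delta_g\psi$ with $\psi\in C_0^\infty(U^-)$, then $q\,G\phi=q\psi=0$. In this case $H\phi=0$ in $U$, again by unique continuation.

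The Schwartz kernel of $H$ thus vanishes for $y\in U^-$ and satisfies
\[
\Delta_{g,x}H=0,\qquad-\Delta_{g,y}H=q(y)G(x,y).
\]
The last function is locally bounded in $\mathcal X$. Adding the two equations and using elliptic regularity, we see that $H\in L^2_{loc}(\mathcal X)$. Theorem \ref{cfku}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
After shrinking $U$, we have in all cases $g_1=g_2=g$ and $\rho_1=\rho_2=\rho$ in $U$. Our identification of the two neighborhoods is therefore an equivalence.

Let $w$ be an eigenfunction of $A_2$ with eigenvalue $\mu$. By Lemma \ref{S}, the difference $Sw-w$ solves $(\Delta_g+\mu\rho)u=0$ in $U$ and vanishes in $U^-$. Elliptic unique continuation holds for bounded potentials, so $Sw=w$ in $U$. Consequently, for $f\in L^2(U)$,
\[
\int w\,Wf\,dm_2=\int(Sw)f\,dm_1=\int wf\,dm_2 .
\]
The eigenfunctions are complete in $L^2(M_2)$, whence $Wf=f$.
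\end{proof}

\section{The shape of the inclusion}\label{global}

We first pass from the local result to a global one.

\begin{theorem}\label{rigid}
Let $W$ be a transplantation on $\Omega$. If $W$ is geometric on an open set that meets every component of $\Omega$, then it is geometric on $\Omega$.
\end{theorem}

\begin{proof}
Let $O$ be the union of the open sets on which $W$ is geometric. The local equivalences are determined by $W$, so they patch together to a local diffeomorphism $\Phi$ on $O$. This map is injective. Otherwise two disjoint open sets would have the same image, and $W$ would send their orthogonal indicator functions to the same nonzero function. Thus $W$ is geometric on $O$.

If $O\ne\Omega$, then $O$ has a boundary point in $\Omega$. Choose a point of $O$ close to it, and let $B$ be the largest geodesic ball about this point that is contained in $O$. Then $\overline B\subset\Omega$ and $\p B$ contains a point outside $O$. This contradicts Theorem \ref{step}.
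\end{proof}

To start from the boundary we attach a cap. Let $0\le\beta\in C_0^\infty(\Gamma)$ be small, and put $\Gamma'=\{\beta>0\}$. In collar coordinates $(y,r)$ in which $M_j=\{r\ge0\}$, define
\[
\hat M_j=M_j\cup\{-\beta(y)\le r\le0\},\qquad U_0=\{-\beta(y)<r<0\}.
\]
The new part of the boundary carries the Neumann condition. The next proposition is proved in section \ref{construction}.

\begin{proposition}\label{exist}
Assume the hypotheses of Theorem \ref{main} or of Theorem \ref{fixed}. Then the collars and the coefficients can be chosen so that the following hold.
\begin{itemize}
\item[(i)] Each $g_j$ is smooth on $\hat M_j$, the two media coincide on $U_0$, and $c_1$ is smooth near $\overline{U_0}$. In the case of Theorem \ref{fixed}, $(\hat M_1,g_1)=(\hat M_2,g_2)$.
\item[(ii)] For the extended media, there is a transplantation on $\Omega_1(U_0,T)$ that is the identity on $L^2(U_0)$.
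\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{main} and \ref{fixed}]
Every component of $\Omega_1(U_0,T)$ meets $U_0$. By Proposition \ref{exist} and Theorem \ref{rigid}, the identity of $U_0$ extends to an equivalence $\Phi$ from $\Omega_1(U_0,T)$ onto an open subset of $\hat M_2^{int}$. Its domain contains $\Gamma'$ and $\Omega_1(\Gamma',T)$.

In the setting of Theorem \ref{fixed}, $\Phi$ is an isometry of $g$ if $n\ge3$ and is conformal if $n=2$. Such maps are determined on a connected set by their restriction to any nonempty open subset. Hence $\Phi$ is the identity, and $c_1=c_2$ in $\Omega_1(\Gamma',T)$. Letting $\Gamma'$ exhaust $\Gamma$ proves Theorem \ref{fixed}.

In the setting of Theorem \ref{main}, $\Phi$ is the identity on $\Gamma'$ by continuity. The image of $\Omega_1(\Gamma',T)$ is open and disjoint from $U_0$, so it lies in $M_2^{int}$. Since $\Phi$ preserves admissible paths and their travel times, the image lies in $\Omega_2(\Gamma',T)$.

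An equivalence that extends smoothly as the identity to an open part of $\Gamma$ is unique on the adjacent components of its domain. For $n\ge3$ this holds because an isometry is determined by its $1$-jet at one point. For $n=2$ it holds because a holomorphic function is determined by its values on a boundary arc.

As $\Gamma'$ increases to $\Gamma$, the maps $\Phi$ therefore fit together to an equivalence of $\Omega_1(\Gamma,T)$ onto an open subset of $\Omega_2(\Gamma,T)$. Exchanging the media gives a map in the opposite direction. By the same uniqueness statement, the two maps are inverse to each other.
\end{proof}

\section{The direct problem}\label{direct}

Let $\V$ be the space of $H^1(M)$ functions vanishing on $\p_DM$. It is the form domain of $A$, and we regard boundary sources as elements of $\V^*$. If $F\in C^\infty(\R;\V^*)$ vanishes for $t\le0$, then the solution of $\p_t^2u+Au=F$ with zero initial data is
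\[
u(t)=\int_0^t\frac{\sin((t-s)\sqrt A)}{\sqrt A}F(s)\,ds=\int_0^t\frac{1-\cos((t-s)\sqrt A)}{A}F'(s)\,ds .
\]
The second formula gives
\begin{equation}\label{energy}
\|u(t)\|_\V\le C(1+t)^3\sup_{s\le t}\|F'(s)\|_{\V^*},
\end{equation}
and likewise for all time derivatives. The constant depends on $c$ only through its upper and lower bounds.

By approximation, the equality $\Lambda^1_{2T}=\Lambda^2_{2T}$ therefore extends to sources that are smooth in time, take values in $H^{-1/2}$, and are supported over a compact subset of $\Gamma$.

The usual energy argument for finite speed of propagation does not differentiate $c$. It shows that $\C(t)f$ is supported within $g$-distance $|t|\,\|c\|_\infty$ of $\supp f$.

\begin{lemma}\label{moll}
The operator $J_\epsilon$ is self-adjoint and enlarges supports by at most $\epsilon\|c\|_\infty$. It maps $L^2(M)$ into $D(A)\cap C^1(M)$, and
\[
\|J_\epsilon f\|_{L^\infty}\le C\epsilon^{-n/2}\|f\|_{L^2}.
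\]
If $h\in L^2(M)$ is harmonic in a ball $B(x,r)\subset M^{int}$ with $r>\epsilon\|c\|_\infty$, then $J_\epsilon h=h$ near $x$.
\end{lemma}

\begin{proof}
The statement about supports follows from finite speed of propagation. Since $J_\epsilon$ is a real Schwartz function of $\epsilon\sqrt A$, it is self-adjoint, and $(1+\epsilon^2A)^kJ_\epsilon$ is bounded on $L^2$ uniformly in $\epsilon$ for each $k$.

If $v\in D(A)$ and $Av\in L^p$, $2\le p<\infty$, then $\Delta_gv=-\rho Av\in L^p$, and so $v\in W^{2,p}(M)$. Iterating with the Sobolev embedding gives $D(A^k)\subset C^1(M)$ for large $k$.

Nash's inequality gives $\|e^{-tA}\|_{L^2\to L^\infty}\le C(1+t^{-n/4})$; see \cite[Ch.~2]{Da}. For $k>n/4$ it follows that
\[
\|(1+\epsilon^2A)^{-k}\|_{L^2\to L^\infty}\le C\int_0^\infty s^{k-1}e^{-s}\big(1+(\epsilon^2s)^{-n/4}\big)\,ds\le C\epsilon^{-n/2}.
\]
This proves the $L^\infty$ bound.

For the last claim, finite speed of propagation lets us assume that $h\in C_0^\infty(M^{int})$, after decreasing $r$ slightly. Then
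\[
\C(t)h-h=-\int_0^t(t-s)\,\C(s)Ah\,ds,
\]
and the right side vanishes near $x$ for $|t|\le\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{stab}]
Let $\rho_\infty$ be the weak-$*$ limit of a subsequence of $c_k^{-2}$. By \eqref{energy}, the solutions $u_k^f$ are bounded in $C^3([0,2T];\V)$. Along a further subsequence they converge in $C^2([0,2T];L^2)$, and weakly in $\V$ at each time.

We can thus pass to the limit in the weak form of $c_k^{-2}\p_t^2u_k^f=\Delta_gu_k^f$ and in the traces. It follows that the speeds $\rho_\infty^{-1/2}$ and $c$ have the same data. By Theorem \ref{fixed}, $\rho_\infty=c^{-2}$ in $\Omega(\Gamma,T)$. As this holds for every weak-$*$ limit point, the claim follows.
\end{proof}

\section{Construction of the transplantation}\label{construction}

We prove Proposition \ref{exist} in three steps.

\begin{proof}[Step 1: a common cap]
In the case of Theorem \ref{fixed}, we extend $g$ and $c_1$ smoothly to the cap and use these extensions for both media. If $g$ is Euclidean, we keep it Euclidean.

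In the case of Theorem \ref{main} we can do the same, once we have collar coordinates in which $g_1$ and $g_2$ have the same Taylor series on $\Gamma$.

Let $n=2$, and let $y$ be a parameter on $\Gamma$. By Borel's lemma there is a smooth function on $M_j$ that equals $y$ on $\Gamma$ near $\supp\beta$ and satisfies the Cauchy--Riemann equations to infinite order there. We orient the collar so that its imaginary part is positive inside. In the coordinates given by its real and imaginary parts, $g_j$ is conformal to the Euclidean metric to infinite order on $\Gamma$. Absorbing the conformal factor into $c_j$ does not change \eqref{wave}.

Let $n\ge3$. Take $\theta\in C_0^\infty(-T,T)$ equal to one near zero, and put
\[
b(\mu)=\int_0^\infty\theta(t)\frac{\sin(t\sqrt\mu)}{\sqrt\mu}\,dt .
\]
For $f\in H^{-1/2}$ with compact support in $\Gamma$, the wave with source $\theta(T-t)f$ equals $u_j=b(A_j)f$ at time $T$. Hence $u_1=u_2$ on $\Gamma$. The function
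\[
\mu b(\mu)-1=\int_0^\infty\theta'(t)\cos(t\sqrt\mu)\,dt
\]
decreases rapidly, so $A_ju_j-f$ lies in the domain of every power of $A_j$. Since $c_j$ is smooth near $\Gamma$, this remainder is smooth up to the boundary near $\Gamma$.

Thus $u_j$ has flux $f$, and $\Delta_{g_j}u_j$ is smooth near $\Gamma$. Modulo smooth functions, $u_j|_\Gamma$ is therefore obtained from $f$ by a parametrix of the Dirichlet-to-Neumann map of $\Delta_{g_j}$. It follows that the two Dirichlet-to-Neumann maps, taken with values in densities, have the same full symbol over $\Gamma$. By \cite[Prop.~1.3]{LU}, this symbol determines the Taylor series of the metric in boundary normal coordinates.
\renewcommand{\qedsymbol}{}
\end{proof}

From now on, $A_j$ and $\C_j$ refer to the extended media.

\begin{proof}[Step 2: data in the cap]
We claim that
\begin{equation}\label{cos}
\C_1(t)\phi=\C_2(t)\phi\quad\text{in }U_0,\qquad\phi\in L^2(U_0),\ |t|<2T .
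\end{equation}
Let $F\in C_0^\infty((0,\infty)\times U_0)$, and let $\hat u_j$ be the wave on $\hat M_j$ with source $F$. Define the flux of $\hat u_1$ into $M_1$ by
\[
\langle f(t),v\rangle=\int_{M_1}\p_t^2\hat u_1\,v\,dm_1+\int_{M_1}(d\hat u_1,dv)_{g_1}\,dV_{g_1},\qquad v\in\V_1 .
\]
If $v$ has zero trace on $\Gamma'$, then its extension by zero is a test function on $\hat M_1$, and the expression vanishes. Hence $f(t)$ is an element of $H^{-1/2}(\p M_1)$ supported in $\supp\beta$. It is smooth in $t$, and $\hat u_1|_{M_1}=u_1^f$.

For $t<2T$, the wave $u_2^f$ has the same trace and the same flux on $\Gamma$ as $u_1^f$. The function equal to $\hat u_1$ in $U_0$ and to $u_2^f$ in $M_2$ is therefore a weak solution on $\hat M_2$ with source $F$, and so it equals $\hat u_2$.

As $F$ is arbitrary, the operators $\sin(t\sqrt{A_j})/\sqrt{A_j}$ have the same compression to $L^2(U_0)$ for $0\le t<2T$. Differentiation gives \eqref{cos}.
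\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[Step 3: the isometry]
For an open set $\omega$, let $\H_j(\omega,t)$ be the closed linear span of the functions $\C_j(s)\phi$ with $|s|<t$ and $\phi\in L^2(\omega)$. We use the Blagovestchenskii identity in the form
\[
(\C_j(s)\phi,\C_j(s')\phi')=\tfrac12\big((\C_j(s+s')+\C_j(s-s'))\phi,\phi'\big).
\]
By \eqref{cos}, the right side does not depend on $j$ when $\phi,\phi'\in L^2(U_0)$ and $|s|,|s'|<T$. Hence
\[
W\C_1(s)\phi=\C_2(s)\phi
\]
defines a unitary operator $W:\H_1(U_0,T)\to\H_2(U_0,T)$, and $W$ is the identity on $L^2(U_0)$.

The product formula for cosines also gives $W\C_1(s)f=\C_2(s)Wf$ for $f\in\H_1(U_0,t)$ and $|s|\le T-t$. By Lemma \ref{control}, we have $L^2(\Omega_1(U_0,t))\subset\H_1(U_0,t)$ for $t\le T$. Every compact subset of $\Omega_1(U_0,T)$ lies in $\Omega_1(U_0,t)$ for some $t<T$. The restriction of $W$ to $L^2(\Omega_1(U_0,T))$ is thus a transplantation.
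\end{proof}

\section{The interior of a rough inclusion}

\begin{proof}[Proof of Proposition \ref{rough}]
We may assume that $T$ is large. Let $N_j(\lambda):H^{-1/2}(\p M)\to H^{1/2}(\p M)$ be the Neumann-to-Dirichlet map of $\Delta-\lambda^2\rho_j$.

By approximation, \eqref{energy} and the equality of the data apply to the source $\max(t,0)f$. The trace of the corresponding wave has Laplace transform $\lambda^{-2}N_j(\lambda)f$, and the two traces agree for $t<2T$. Therefore
\begin{equation}\label{N}
\|N_1(\lambda)-N_2(\lambda)\|\le C|\lambda|^2e^{-T\operatorname{Re}\lambda},\qquad\operatorname{Re}\lambda\ge1 .
\end{equation}

Let $B$ be an open ball containing $M$, and extend $\rho_j$ by zero. Put $\varphi=(x^1+a)^2$, where $x^1+a\ge1$ on $B$. The standard Carleman estimate reads
\[
\tau^{3/2}\|e^{\tau\varphi}v\|_{L^2}\le C\|e^{\tau\varphi}\Delta v\|_{L^2},\qquad v\in C_0^\infty(B),\ \tau\ge1 .
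\]
By duality, $\Delta$ has a right inverse $P_\tau$ on $L^2(B,e^{-2\tau\varphi}dx)$ of norm at most $C\tau^{-3/2}$.

Given $|\xi|\le\tau$, choose harmonic exponentials $h_1,h_2$ with $h_1h_2=e^{-i\xi\cdot x}$ and $|h_j|\le e^{C\tau}$ on $B$. Put $R=\kappa\tau^{3/4}$ with a small constant $\kappa>0$. The functions
\[
w_j(\lambda)=(1-\lambda^2P_\tau\rho_j)^{-1}h_j
\]
are holomorphic near the disc $|\lambda|\le R$ and solve $\Delta w_j=\lambda^2\rho_jw_j$ in $B$. By interior regularity, $\|w_j\|_{H^2(M)}\le e^{C\tau}$.

Let $q=\rho_2-\rho_1$ and $I(\lambda)=\int qw_1w_2\,dx$. Then $|I|\le e^{C\tau}$ in the disc. Green's formula gives
\[
\lambda^2I(\lambda)=\langle\p_\nu w_2,(N_1(\lambda)-N_2(\lambda))\p_\nu w_1\rangle .
\]
So $|I(\lambda)|\le e^{C\tau-T\operatorname{Re}\lambda}$ for $\operatorname{Re}\lambda\ge1$, by \eqref{N}.

We have $\operatorname{Re}\lambda\ge R/2$ on one third of the circle $|\lambda|=R$. If $R\ge2$, the subharmonicity of $\log|I|$ yields
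\[
|\hat q(\xi)|=|I(0)|\le e^{C\tau-TR/6}.
\]
Choose $\tau=\epsilon T^4$, with $\epsilon>0$ so small that $TR/6\ge(C+1)\tau$. Then $|\hat q(\xi)|\le e^{-\tau}$ for $|\xi|\le\tau$. Since $q$ is bounded in $L^2$, we conclude that $\|q\|_{H^{-1}}\le C/\tau$.
\end{proof}

\appendix
\section{Unique continuation}

Let $u$ be a locally square integrable solution of $\rho\,\p_t^2u=\Delta_gu$. We say that $u$ is {\em silent at $p$ for time $a$} if it vanishes near every point of $(-a,a)\times\{p\}$.

We use Tataru's theorem \cite{T} in the following global form; see \cite[Thm.~3.16]{KKL}. Suppose that $p$ is joined to $p'$ by a path of travel time $\ell$ in an open set where the coefficients are smooth. If $u$ is silent at $p$ for time $a$, then it is silent at $p'$ for time $a-\ell$.

The way of crossing an interface in the next proof is known; compare \cite[Appendix]{O} and \cite[Thm.~6.1]{SU}.

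\begin{lemma}\label{control}
For every open $\omega\subset M^{int}$ and every $t>0$, we have $L^2(\Omega(\omega,t))\subset\H(\omega,t)$.
\end{lemma}

\begin{proof}
Let $\psi$ be orthogonal to $\H(\omega,t)$. Then $u(s)=\C(s)\psi$ is silent at each point of $\omega$ for time $t$. We must show that $\psi=0$ in $\Omega(\omega,t)$.

Consider a coordinate ball of small radius $\epsilon$ about a regular point of $\Sigma$, in which the interface is a hyperplane. Suppose that $u$ is silent for time $a$ at some point of the ball. Then it is silent for time $a-\epsilon$ at a point of one of the two open half balls. By Tataru's theorem, it is silent in that whole half ball for time $a-C\epsilon$.

During this time, $u$ solves in the whole ball the equation whose coefficient is the smooth extension of $\rho$ from the other half. Applying Tataru's theorem to this equation, we see that $u$ is silent in the whole ball for time $a-2C\epsilon$.

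Now follow an admissible path of travel time $\ell<t$ from $\omega$ to a point $x$. We use Tataru's theorem on the parts of the path where $c$ is smooth, and the preceding argument at its finitely many points in $\Sigma$. Letting $\epsilon\to0$, we find that $u$ is silent at $x$ for time $t-\ell>0$. Since $u\in C(\R;L^2(M))$, it follows that $\psi=u(0)$ vanishes near $x$.
\end{proof}

\end{document}
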